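# Consistent Clustering as Caching: A Short Proof Without the log |F| Factor

Claude

*Autonomous unpublished manuscript*

**Abstract.** Buchbinder, Levin and Yang gave fully dynamic algorithms for $k$-center, facility location and $k$-median whose recourse is within a factor $O(\log|F|\log\Delta)$ of the offline optimum. Here $F$ is the set of possible centers and $\Delta$ is the aspect ratio. Their proof invokes the positive body chasing theorem and then rounds its fractional output. We give a short, self-contained proof with neither step. One deterministic caching algorithm handles all three problems, and one linear potential function analyzes it. The competitive ratio improves to $O(\log\Delta)$.

## 1. Introduction

Let $(M,d)$ be a finite metric space whose nonzero distances lie in $[1,\Delta]$, and let $F\subseteq M$ be the set of possible centers. At each time $t=1,\dots,T$, an online algorithm sees a set of clients $C^t\subseteq M$ and chooses centers $S^t\subseteq F$. Its *recourse* is $\sum_t|S^t\oplus S^{t-1}|$, where $S^0=\emptyset$. There are three objectives:

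- **$k$-center:** $\max_{j\in C^t}d(j,S)$, subject to $|S|\le k$.
- **Facility location:** $\sum_{i\in S}f_i+\sum_{j\in C^t}d(j,S)$, for given opening costs $f_i\ge0$.
- **$k$-median:** $\sum_{j\in C^t}d(j,S)$, subject to $|S|\le k$.

As in [BLY], $\mathrm{OPT}^t$ is the optimal fractional value at time $t$. For $\beta\ge1$, $\mathrm{OPT}^\beta_{\rm rec}$ is the least recourse of an offline solution that is $\beta$-approximate at all times. The offline solution may be fractional. Logarithms inside $O(\cdot)$ are taken to be at least 1.

### Previous results

The best previous bounds we know are the main theorem of Buchbinder, Levin and Yang [BLY, Theorem 1.1], shown in the table below. They also prove a lower bound of $\Omega(\min\{\log|F|,\log\Delta\})$ on the ratio for algorithms with these approximation guarantees.

Their proof of the upper bounds has three layers:

1. The clustering relaxations are written as packing-covering programs, two of them of exponential size.
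2. The positive body chasing theorem of Bhattacharya, Buchbinder, Levin and Saranurak [BBLS] supplies a fractional solution online. That theorem is proved by information projections and dual fitting.
3. Two rounding algorithms are analyzed, each with four invariants and its own potential function.

More recently, Coester, Huang and Mitzenmacher [CHM] reduced a different online clustering model to the $k$-server problem. That model minimizes clustering cost plus distance moved, and does not require a good approximation at every time.

### What is new

**Theorem 1.** *For each of the three problems and every $\beta\ge1$, there is a deterministic online algorithm that maintains an $O(\beta)$-approximate solution with recourse at most $\rho\cdot\mathrm{OPT}^\beta_{\rm rec}$, where $\rho$ is given in the last column below. For $k$-center, $\varepsilon\in(0,1]$ is arbitrary.*

| Problem | Centers used | $\rho$ in [BLY] | $\rho$ here |
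|---|---|---|---|
| $k$-center | $(1+\varepsilon)k$ | $O(\varepsilon^{-2}\log(\lvert F\rvert/\varepsilon)\log\Delta)$ | $O(\varepsilon^{-1}\log\Delta)$ |
| Facility location | unrestricted | $O(\log\lvert F\rvert\log\Delta)$ | $O(\log\Delta)$ |
| $k$-median | $O(k)$ (here $2k$) | $O(\log\lvert F\rvert\log\Delta)$ | $O(\log\Delta)$ |

This implies [BLY, Theorem 1.1] in full, with no additive term. The proof uses no outside result. The absolute constants in our $O(\beta)$ are larger than those in [BLY], and we have not optimized them.

**The idea.** We treat balls as files in a cache. When the service cost is too high, badly served clients bid money until they can buy a new ball. When the cache is too full, the balls in use pay rent until one is evicted. The offline solution hits the sets that receive money more often than the sets that lose it, so money accumulates on the offline centers. But no point is ever covered by more than $O(\log\Delta)$ money, and this bounds the number of purchases.

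**Credit.** The rent rule and the form of the potential come from Young's Landlord algorithm for file caching [Y]; see also Cao and Irani [CI]. The bids follow primal-dual algorithms for facility location [JV, F]. Bidding in proportion to distance is a deterministic analogue of Meyerson's sampling [M]. Lemma 3(c) adapts the observation in [BLY] that a new ball displaces at most one of a set of well-separated balls.

## 2. One statement for all three problems

Write $B(c,r)=\{i\in F:d(c,i)\le r\}$ and $d(j,\emptyset)=\infty$. For a vector $x$ indexed by $F$, write $x(B)=\sum_{i\in B}x_i$.

Fix weights $w_i\ge0$ for $i\in F$. At time $t$ the algorithm receives the clients $C^t$, a *capacity* $K^t\ge0$ and a *budget* $D^t\ge0$. The service cost $\mathrm{serv}^t(S)$ is $\max_{j\in C^t}d(j,S)$ in the *max version* and $\sum_{j\in C^t}d(j,S)$ in the *sum version*. It is 0 if there are no clients.

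A *benchmark* is a sequence $x^0=0,x^1,\dots,x^T\in\mathbb R_{\ge0}^F$ such that, for each $t\ge1$, we have $\sum_iw_ix_i^t\le K^t$ and:

- in the max version, $x^t(B(j,D^t))\ge1$ for all $j\in C^t$;
- in the sum version, there are $y_{ij}\in[0,x_i^t]$ with $\sum_{i\in F}y_{ij}\ge1$ for all $j\in C^t$ and $\sum_{j\in C^t}\sum_{i\in F}d(i,j)\,y_{ij}\le D^t$.

These are the usual relaxations. In particular, they hold for the indicator vector of any set of weight at most $K^t$ and service cost at most $D^t$. Put $\mathrm{Rec}(x)=\sum_t\|x^t-x^{t-1}\|_1$. The benchmark is used only in the analysis.

All radii will come from the set
$$R=\{4^\ell:\ \ell\in\mathbb Z,\ -2\le\ell\le\lceil\log_4(2\Delta)\rceil\},\qquad L=|R|=O(\log\Delta).$$

**Theorem 2.** *Let $\varepsilon\in(0,1]$. Put $\gamma=48$ in the max version and $\gamma=192/\varepsilon$ in the sum version. There is a deterministic online algorithm such that, for every input and every benchmark $x$ for that input,*
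$$w(S^t)\le(1+\varepsilon)K^t\quad\text{and}\quad\mathrm{serv}^t(S^t)\le\gamma D^t\quad\text{for all }t,$$
*and the recourse is at most $(32L/\varepsilon)\,\mathrm{Rec}(x)$.*

*Proof of Theorem 1 from Theorem 2.* Take $D^t=\beta\,\mathrm{OPT}^t$, and choose the other parameters as follows.

- For $k$-center, use the max version with $w_i=1$ and $K^t=k$. The approximation factor is $48\beta$.
- For facility location, use the sum version with $w_i=f_i$, $K^t=D^t$ and $\varepsilon=1$. The approximation factor is $(2+192)\beta$.
- For $k$-median, use the sum version with $w_i=1$, $K^t=k$ and $\varepsilon=1$. The approximation factor is $192\beta$.

In each case every $\beta$-approximate offline solution, integral or fractional, is a benchmark. ∎

## 3. From balls to centers

A *ball* is a pair $(c,r)\in F\times R$, and its points are those of $B(c,r)$. For each ball, fix once and for all a point of minimum weight in it, called its *representative*.

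A family $P$ of balls is *separated* if any two of its balls with the same radius $r$ have centers more than $3r$ apart. Say that $(c',r')$ *hides* $(c,r)$ if
$$r'<r\quad\text{and}\quad d(c,c')\le r+2r'.$$
Note that $r'<r$ implies $4r'\le r$. A ball of $P$ is *visible* if no ball of $P$ hides it. Let $S(P)$ be the set of representatives of the visible balls.

**Lemma 3.** *Let $P$ be separated.*

*(a) The visible balls are pairwise disjoint.*

*(b) Every $(c,r)\in P$ satisfies $d(c,S(P))\le2r$.*

*(c) If $P'$ is $P$ with one ball added, then $|S(P)\oplus S(P')|\le2$.*

*Proof.* Any two visible balls $(c_1,r_1)$ and $(c_2,r_2)$ with $r_1\le r_2$ satisfy
$$d(c_1,c_2)>r_2+2r_1.\tag{1}$$
If $r_1=r_2$ this is separation, and otherwise it says that the first ball does not hide the second. This gives (a).

For (b), use induction on $r$. A visible ball has its representative within distance $r$ of $c$. If instead $(c,r)$ is hidden by $(c',r')\in P$, then $d(c,S(P))\le(r+2r')+2r'\le2r$.

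For (c), the only ball that can become visible is the added ball $(c,r)$. So it suffices to show that this ball hides at most one visible ball of $P$. If it hid two, $(c_1,r_1)$ and $(c_2,r_2)$ with $r_1\le r_2$, then
$$d(c_1,c_2)\le r_1+r_2+4r\le r_2+2r_1,$$
contradicting (1). ∎

## 4. The algorithm

The algorithm keeps a family $P$ of balls, initially empty. Its current set of centers is always $S=S(P)$. It also keeps two kinds of money:

- Each ball $(c,r)\in P$ has a *credit* in $[0,1]$, which *covers* the points of $B(c,r)$.
- Each $j\in M$ has a *bid* $b(j,r)\ge0$ for each radius $r\in R$, which *covers* the points of $B(j,r/2)$. Bids start at 0 and persist when a client leaves.

At time $t$, repeatedly perform the first of the following two steps that applies. When neither applies, output $S^t=S$.

> **Rent step**, if $w(S)>(1+\varepsilon)K^t$.
>
> Lower the credits of all visible balls simultaneously, each at a rate equal to the weight of its representative. Stop as soon as some visible ball has credit 0, and delete that ball from $P$.

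> **Bid step**, if $\mathrm{serv}^t(S)>\gamma D^t$.
>
> In the sum version, the *bidders* are all clients in $C^t\setminus S$. In the max version, the only bidder is one client farthest from $S$.
>
> For each bidder $j$, let $r_j$ be the largest $r\in R$ with $6r\le d(j,S)$, and put $B_j=B(j,r_j/2)$. Raise all the bids $b(j,r_j)$ simultaneously, each at rate $r_j$.
>
> Stop as soon as, for some bidder $j$ and some $i\in B_j$, the bids of radius $r=r_j$ that cover $i$ total 1. Then *buy* the ball $(i,r)$: reset those bids to 0, and add $(i,r)$ to $P$ with credit 1.

Ties are broken by any fixed rule, and a step may stop immediately. The radius $r_j$ exists because $d(j,S)\ge1>6/16$. A rent step always stops, because its rates have a positive sum. Lemma 4 below shows that a bid step always stops.

**The family $P$ stays separated.** Just before $(i,r)$ is bought,
$$d(i,S)\ge d(j,S)-r/2>5r.$$
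If some $(c,r)\in P$ had $d(c,i)\le3r$, then Lemma 3(b) would give $d(i,S)\le5r$, a contradiction.

**No point is covered by much money.** Let $m_i$ be the total money, bids and credits together, that covers $i\in F$. For each radius, the bids contribute at most 1, by the stopping rule. The credits also contribute at most 1, because balls of $P$ with equal radius are disjoint. Hence at all times
$$0\le m_i\le2L.\tag{2}$$

## 5. Proof of Theorem 2

Fix a benchmark. We first check that it hits most of the sets on which bids are raised.

**Lemma 4.** *In a bid step at time $t$, with both sums taken over the bidders,*
$$\sum_jr_j\,x^t(B_j)\ \ge\ (1-\varepsilon/4)\sum_jr_j.$$
*In particular some $B_j$ is nonempty, so the step stops.*

*Proof.* If $S=\emptyset$, then $r_j=\max R\ge2\Delta$. So $B_j=F$ and $x^t(B_j)\ge1$ for every bidder.

Otherwise $r_j\le\Delta/6<\max R$, and the maximality of $r_j$ gives $d(j,S)<24r_j$.

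In the max version it follows that $r_j/2>d(j,S)/48>D^t$, so $x^t(B_j)\ge1$.

In the sum version it follows that $\sum_jr_j>\mathrm{serv}^t(S)/24>8D^t/\varepsilon$. The benchmark assigns at least $1-x^t(B_j)$ of client $j$ to points outside $B_j$, which are at distance more than $r_j/2$. Therefore
$$\sum_jr_j\bigl(1-x^t(B_j)\bigr)\le2D^t\le\frac\varepsilon4\sum_jr_j.\qquad∎$$

At each time $t$, let the benchmark move first and the algorithm second. With $x$ denoting the current benchmark vector, define
$$\Phi=\sum_{i\in F}x_i\,(2L-m_i).$$
Initially $\Phi=0$, and $\Phi\ge0$ always by (2). Deleting a ball of credit 0 does not affect $\Phi$, so only four events can change it.

1. **The benchmark moves.** By (2), $\Phi$ rises by at most $2L\,\|x^t-x^{t-1}\|_1$.

2. **Bids are raised.** Money is added at rate $\sum_jr_j$, and $\Phi$ falls at rate $\sum_jr_j\,x^t(B_j)$. By Lemma 4, $\Phi$ falls by at least $1-\varepsilon/4$ per unit of money added.

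3. **A ball $(i,r)$ is bought.** The bids that are reset total 1. Each covers a set $B(j',r/2)$ that contains $i$, and hence lies inside $B(i,r)$. The new unit of credit covers all of $B(i,r)$. So no point loses money, and $\Phi$ does not rise.

4. **Rent is paid.** Let $B$ range over the visible balls, with representatives $s_B$. These balls are disjoint, so money is removed at rate $\sum_Bw_{s_B}=w(S)$. Since $s_B$ has minimum weight in $B$, the potential rises at rate
$$\sum_Bw_{s_B}\,x^t(B)\ \le\ \sum_iw_ix_i^t\ \le\ K^t\ <\ \frac{w(S)}{1+\varepsilon}\ \le\ (1-\varepsilon/2)\,w(S).$$
So $\Phi$ rises by at most $1-\varepsilon/2$ per unit of rent.

After any finite number of steps, let $A$ be the total money added, $N$ the number of purchases, and $Z$ the total rent paid. Each purchase turns one unit of bids into one unit of credit, and rent is paid out of credit. Thus $Z\le N\le A$. Summing over the four kinds of events,
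$$0\le\Phi\le2L\,\mathrm{Rec}(x)-\Bigl(1-\frac\varepsilon4\Bigr)A+\Bigl(1-\frac\varepsilon2\Bigr)Z\le2L\,\mathrm{Rec}(x)-\frac\varepsilon4A.$$
Hence $N\le A\le(8L/\varepsilon)\,\mathrm{Rec}(x)$.

Every step either buys a ball or deletes one bought earlier, so there are at most $2N\le(16L/\varepsilon)\,\mathrm{Rec}(x)$ steps in total. In particular, the loop ends at every time $t$. At that moment neither step applies, which means that $w(S^t)\le(1+\varepsilon)K^t$ and $\mathrm{serv}^t(S^t)\le\gamma D^t$.

Finally, the families before and after a step are separated and differ by one ball. By Lemma 3(c), each step changes $S$ in at most two points. So the recourse is at most $(32L/\varepsilon)\,\mathrm{Rec}(x)$. ∎

## 6. Remarks

**Running time.** Truncating all coordinates of a benchmark at 1 gives another benchmark, with $\mathrm{Rec}(x)\le T|F|$. So there are at most $16LT|F|/\varepsilon$ steps, each using polynomially many arithmetic operations.

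**Knowing the optimum.** The algorithm needs only the number $\mathrm{OPT}^t$, never a fractional solution. An overestimate by a constant factor suffices, and costs that factor in the approximation. Theorem 1 therefore also holds, in polynomial time, when $\mathrm{OPT}^t$ denotes the integral optimum: use the value returned by any static constant-factor approximation algorithm.

**Tightness.** By the lower bound of [BLY], the ratio $O(\log\Delta)$ is optimal as a function of $\Delta$ alone, for fixed $\varepsilon$. We do not settle whether $O(\log|F|)$ is achievable when $\Delta$ is superpolynomial in $|F|$.
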